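\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,tikz-cd}

\theoremstyle{definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Bunc}{\overline{\Bun}}
\newcommand{\VBun}{\mathrm{VinBun}}
\newcommand{\Vin}{\mathrm{Vin}}
\newcommand{\Whit}{\mathrm{Whit}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Poinc}{\mathrm{Poinc}}
\newcommand{\coeff}{\mathrm{coeff}}
\newcommand{\PsId}{\mathrm{PsId}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Tp}{T_{\mathrm{ad}}^+}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ga}{\mathbf{G}_a}
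\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\rv}{\check\rho}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Poincar\'e series and miraculous duality with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Lin showed, for untwisted D-modules on $\Bun_G$, that the miraculous functor carries the dual of Whittaker coefficients to Poincar\'e series. We prove this with parahoric level structure, at every quantum level, and for $\ell$-adic and modular sheaves in every positive characteristic. We also prove a converse. For a simply connected group and a curve of genus at least two, the statement fails for every connected level subgroup of $G(O)$ that is not parahoric.
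\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorem}

\subsubsection{} Let $X$ be a smooth projective connected curve of genus $g$ over an algebraically closed field $k$, and choose a square root $\omega^{1/2}$ of its canonical bundle. Let $G$ be a pinned connected reductive group, with Borel subgroup $B=TN$, root subgroups $u_\beta$ and simple roots $\alpha_i$, $i\in I$. We write $2\rv$ for the sum of the positive coroots.

\subsubsection{Sheaves} The symbol $\Shv$ refers to either of the following theories.
\begin{itemize}
\item[(dR)] The characteristic of $k$ is zero. We use all D-modules, holonomic or not, and $\AS$ is the exponential D-module on $\A^1$.
\item[(\'et)] The characteristic of $k$ is any prime $p$. We use constructible \'etale complexes with coefficients in an algebraic extension of $\mathbf F_\ell$ or $\mathbf Q_\ell$ containing the $p$-th roots of unity, where $\ell\ne p$. Here $\AS$ is a nontrivial Artin--Schreier sheaf, and Tate twists are trivialized.
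\end{itemize}
The constant sheaf is denoted $\e$, and $\AS(f)$ is the pullback of $\AS$ along a function $f$. In case (dR), $f_!$ is the partially defined left adjoint of $f^!$.

\subsubsection{Level structure} Let $\Sigma\subset X$ be finite. Let $\cG$ be a smooth affine group scheme over $X$ which equals $G$ away from $\Sigma$ and is parahoric at each point of $\Sigma$. The stack $\Bun$ of $\cG$-bundles is smooth. We write $\delta$ for its dimension.

\subsubsection{Twistings} Fix finitely many line bundles on $\Bun$. Each should be either $\det R\Gamma(X,V_F)$ for a representation $V$ of $\cG$, or the line attached to a character of a fiber $\cG_{x_0}$ with $x_0\in\Sigma$. For each of them fix a Kummer local system on $\Gm$. Sheaves on stacks over $\Bun$ will be twisted by this data. In case (dR) this allows every Kac--Moody level and every monodromy parameter at $\Sigma$.

\subsubsection{Whittaker sheaves} Let $S$ be a scheme of finite type, and let $x\subset X\times S$ be a relative effective divisor containing $\Sigma\times S$. Taking for $S$ the powers of $X$ gives the Ran space setting. Let $\cM$ be Drinfeld's ind-stack classifying a point of $S$, a $\cG$-bundle $F$, and a possibly degenerate $\omega^{\rv}$-twisted $N$-reduction $\kappa$ of $F$ over $X\setminus x$. It has a projection
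\[\pi:\cM\to\Bun_S=\Bun\times S.\]
Let $\Whit\subset\Shv(\cM)$ be the Whittaker category \cite{FGV,G2}. The functor $\coeff_*$ is $\pi^!$ followed by Whittaker averaging. Its left adjoint, where defined, is $\Poinc_!=\pi_!$.

\subsubsection{The miraculous functor} Let $\Delta$ be the diagonal of $\Bun$. The miraculous functor $\PsId_!$ of \cite{G1} is given by the kernel $\Delta_!\e$. Under the Verdier pairing of Whittaker categories with opposite characters and twistings, the dual of $\coeff_*$ is $*$-pushforward along $\pi$. So the composite $\PsId_!\circ\coeff_*^\vee$ is
\begin{equation}\label{eq:def}
\Poinc_?(W)=\pr_*\bigl(W\otimes^!(\Delta_!\e)|^!_{\cM\times\Bun}\bigr),
\qquad \pr:\cM\times\Bun\to S\times\Bun.
\end{equation}
We take this formula as its definition.

\begin{theorem}\label{thm:main}
The functor $\Poinc_!$ is defined on all of $\Whit$, and there is an isomorphism of functors
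\[\eta:\Poinc_!\ \xrightarrow{\ \sim\ }\ \Poinc_?\,[2\delta]=\PsId_!\circ\coeff_*^\vee\,[2\delta].\]
\end{theorem}

Formula \eqref{eq:def} involves only $!$-pullback, $!$-tensor product and $*$-pushforward. Base change and the projection formula therefore give:

\begin{corollary}\label{cor}
The functor $\Poinc_!$ commutes with $!$-pullback and $*$-pushforward along maps $S'\to S$, and with $!$-tensoring by sheaves on $S$.
\end{corollary}

\subsection{A converse}

\subsubsection{} One would like Theorem \ref{thm:main} for arbitrary level structure. This is false. Let $O$ be the completed local ring at a point $x_0\in X$. By a \emph{connected level subgroup} $J\subset G(O)$ we mean the preimage of a smooth connected subgroup of some jet group $G(O/\mathfrak m^n)$. All of the definitions above make sense for bundles with $J$-structure at $x_0$.

\begin{theorem}\label{thm:converse}
Suppose that $g\ge2$, that $G$ is semisimple and simply connected, and that the twisting is trivial. Let $J$ be a connected level subgroup that is not parahoric, and let $j:\Gm\to\A^1$ be the inclusion. There is a constructible Whittaker sheaf $W$ over $S=\Gm$ such that $\Poinc_!(j_*W)$ and $j_*\Poinc_!(W)$ are not isomorphic, even up to shift.
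\end{theorem}

\subsubsection{} For such $X$ and $G$, then, the conclusion of Theorem \ref{thm:main} holds at level $J$ \emph{if and only if} $J$ is parahoric. At the other levels no change of kernel can repair it, because Corollary \ref{cor} would follow from \eqref{eq:def} with any kernel in place of $\Delta_!\e$.

\subsection{Earlier work}

\subsubsection{} In case (dR), with $\Sigma$ empty and no twisting, Theorem \ref{thm:main} is the theorem of Lin \cite{L}, and $\eta$ is his map. It was applied by F\ae rgeman and Raskin \cite{FR}. Lin argues by induction on $G$, showing that the cone of $\eta$ is both Eisenstein and cuspidal. He uses that spherical Hecke operators generate $\Whit$ from the vacuum, and that the trivial representation of the dual group is a summand of $V\otimes V^\vee$. The first fact fails at a general quantum level, and the second fails with modular coefficients.

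\subsubsection{} There has been progress since. Gaitsgory and Raskin \cite{GR} prove one ingredient of Lin's argument for $\ell$-adic sheaves in positive characteristic: the $!$- and $*$-versions of the vacuum Poincar\'e series differ by Eisenstein series. Bogdanova \cite{B} develops miraculous duality for twisted Betti sheaves. In the setting of nilpotent singular support she shows that the dual of Whittaker coefficients is defined and codefined by a kernel. The preprint \cite{O} proves miraculous duality at irrational level and deforms Lin's maps to that level.

These works are unramified, and we claim no novelty where Theorem \ref{thm:main} overlaps with them. We know of no earlier version with level structure or modular coefficients, and of no earlier converse.

\subsubsection{What is not proved} We do not show that $\PsId_!$ is invertible at parahoric level, and we do not need this. Lin also shows that his map is Hecke linear. We do not treat that structure in the present generality. The converse is proved only under the stated assumptions on $g$, $G$ and $J$.

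\subsection{Outline of the proof}

\subsubsection{} We begin as Lin does. The diagonal is compactified using Vinberg's semigroup, and $\Poinc_?(W)$ becomes a direct image from a \emph{transverse locus} $\cT$. We then show directly that $\eta$ is invertible, with no induction on $G$ and no reduction to the vacuum.

\subsubsection{} There are two steps. First, $\cT$ is smooth-locally a product of $\cM$ with the compactified diagonal, so the sheaf to be integrated is a $!$-extension. Second, the projection from $\cT$ factors as a proper map, a vector bundle, and another proper map. The fiber coordinates of the vector bundle are the coefficients of the Whittaker character. Integration along them is thus a Fourier transform, for which $!$- and $*$-direct images agree. The parahoric hypothesis is what makes the first map proper.

\subsubsection{} The transverse locus, the map $\eta$ and the idea of Proposition \ref{prop:cis} come from \cite[\S2]{L}. Hecke modifications are used to prove local acyclicity in \cite{BG} and \cite[\S5]{L}. Letting the Whittaker character degenerate is an idea found in \cite{G3} and \cite{GR}.

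\section{Construction of the map}

\subsection{Facts about Vinberg's semigroup}

\subsubsection{} Vinberg's semigroup $\Vin$ is an affine monoid with unit group $(G\times T)/Z_G$. Put $\Tp=\A^I$, and write $\bar t=(\alpha_i(t))_i$ for $t\in T$. The map $(g,t)\mapsto\bar t$ extends to $\tau:\Vin\to\Tp$, with $\tau^{-1}(1)=G$. It has a section $s$ with $s(\bar t)=(t^{-1},t)$. The torus $T$ acts centrally, and $G\times G$ acts by $(g_1,g_2)\varphi=g_2\varphi g_1^{-1}$.

We use the following standard facts, which hold in every characteristic \cite{V,Ri}; see also \cite[Appendix D]{DG}.
\begin{itemize}
\item[(V1)] The map $N^-\times T\times\Tp\times N\to\Vin$, $(n^-,t,\tau,n)\mapsto n^-t\,s(\tau)\,n$, is an open embedding, where $T$ is viewed inside $G$. The $G\times G$-translates of its image form an open subset $\Vin^\circ$. The central action of $T$ on $\Vin^\circ$ is free, with projective quotient.
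\item[(V2)] Let $P=MU$ be the standard parabolic whose Levi has the simple roots $\alpha_i$ with $\tau_i\neq0$. The fiber of $\Vin^\circ$ over $\tau$ is the orbit of $s(\tau)$. Its stabilizer projects onto $P^-$ in the first factor, with kernel $1\times U$.
\item[(V3)] The action $(g,t)\cdot hN=ghtN$ extends to an action of $\Vin$ on the affine closure $\overline{G/N}$. Each $s(\tau)$ fixes the base point $v$.
\end{itemize}

\subsubsection{} For a positive root $\beta=\sum m_i\alpha_i$, put $\tau^\beta=\prod\tau_i^{m_i}$. Checking over the torus, we find that $u_\beta(c)s(\tau)=s(\tau)u_\beta(\tau^\beta c)$. We also find that $s(\tau)$ is stabilized by the one-parameter subgroups
\begin{equation}\label{eq:subgroups}
c\mapsto\bigl(u_{-\beta}(c),\,u_{-\beta}(\tau^\beta c)\bigr),
\qquad
c\mapsto\bigl(\nu(c),\nu(c)\bigr),
\end{equation}
where $\nu$ is any cocharacter of $T$. The first components of their derivatives span $\mathfrak b^-$.

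\begin{lemma}\label{lem:torsor}
The subset $\Vin^{\circ\circ}=G\,s(\Tp)\,N$ is open. The map $\varphi\mapsto(\varphi v,\tau(\varphi))$ makes it an $N$-torsor over $G/N\times\Tp$.
\end{lemma}

\subsubsection{Proof} This subset is the union of the left translates of the cell in (V1). Suppose that $\varphi=g\,s(\tau)\,n$ and that $\varphi v=gv$ lies in $N^-Tv$. Then $g\in N^-TN$. Moving the last factor of $g$ past $s(\tau)$ shows that $\varphi$ lies in the cell. The map is thus a trivial $N$-torsor over $N^-Tv\times\Tp$, and the translates of this open set cover. \qed

\subsection{Two compactifications}

\subsubsection{} Choose a faithful finite-dimensional $\Vin$-module $R$ containing $\overline{G/N}$ as a closed invariant subvariety. Decompose it as $\bigoplus R_\lambda$ under the central torus. Extend each $R_\lambda$ to a representation $\cR_\lambda$ of $\cG$ on a vector bundle over $X$, and put $\cR=\bigoplus\cR_\lambda$.

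A point of $\cM$ includes a section $\kappa$ over $X\setminus x$ of a bundle with fiber $\overline{G/N}$, generically landing in $G/N$. Let $\cM_n\subset\cM$ be the closed substack where its components extend to maps
\[\kappa_\lambda:\omega^{\langle\lambda,\rv\rangle}\to\cR_{\lambda,F}(nx).\]
The torus $T$ acts on $\cM_n$ by rescaling $\kappa$. Let $\cM_n^{\le d}$ be the open substack where the nonzero $\kappa_\lambda$ have at most $d$ zeros in total.

\subsubsection{}\label{sss:standard} We need two standard finiteness facts \cite{FGV,G2}. The stack $\cM_n^{\le d}$ is quasi-compact, because the saturated $B$-reduction has only finitely many possible degrees. For $d$ large, every Whittaker sheaf on $\cM_n$ is a clean extension from $\cM_n^{\le d}$, because the other strata carry no Whittaker sheaves.

The stabilizers of $\cM_n$ are unipotent, so the direct image in \eqref{eq:def} is continuous and satisfies base change. From now on we fix $n$ and a Whittaker sheaf $W$ on $\cM_n$. The constructions are compatible with increasing $n$.

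\subsubsection{} Let $\VBun$ classify triples $(F_1,F_2,\varphi)$. Here $F_1,F_2\in\Bun$, and $\varphi$ is a section over $X\setminus\Sigma$ of the associated bundle with fiber $\Vin$. We require that $\varphi$ lie generically in $\Vin^\circ$, that $\tau(\varphi)$ be constant along $X$, and that $\varphi$ extend to a map $\cR_{F_1}\to\cR_{F_2}$. Put $\Bunc=\VBun/T$. The diagonal factors as
\[\Bun\xrightarrow{\ r\ }\Bunc\xrightarrow{\ \overline\Delta\ }\Bun\times\Bun,\qquad r(F)=(F,F,\id).\]

\begin{lemma}\label{lem:proper}
The maps $\overline\Delta$ and $\bar\pi:\cM_n/T\to\Bun_S$ are representable and proper.
\end{lemma}

\subsubsection{Proof} This is well known without level structure \cite{BG,FKM}, and the argument is the same. Let $Y^\circ$ be $\Vin^\circ$ or $G/N$. Before dividing by $T$, each source is locally closed in a space of sections of a vector bundle on $X$. The action of $T$ on it is free, since the action on $Y^\circ$ is. So the maps are representable and of finite type.

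Let $\Lambda$ be a discrete valuation ring with uniformizer $\varpi$. Suppose given the bundles over $X_\Lambda$ and a section over the generic fiber. Let $\xi$ be the generic point of the special fiber. Since $Y^\circ/T$ is proper, there is a unique cocharacter $\nu$ such that the section, rescaled by $\nu(\varpi)$, extends over $\xi$ with values in $Y^\circ$. It is then a section of a vector bundle, defined away from finitely many closed points of the regular surface $X_\Lambda$. So it extends uniquely. \qed

\subsection{Definition of $\eta$}

\subsubsection{} Put $\cV=\cM_n\times_{\Bun}\Bunc$, where the fiber product is taken using $F_1$. Let $\pi_2:\cV\to\Bun_S$ record $F_2$ and the point of $S$. The \emph{transverse locus} $\cT\subset\cV$ is the open substack where $\varphi$ lies generically in $\Vin^{\circ\circ}$, with respect to a trivialization of $F_1$ adapted to $\kappa$. The base change of $r$ lands in $\cT$. We again call it $r:\cM_n\to\cT$. It satisfies $\pi_2\circ r=\pi$.

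\subsubsection{} Put $\cK=r_!\e\in\Shv(\Bunc)$. It is twisted by the ratio of the twistings of $F_2$ and $F_1$. Let
\[\cF=(W\boxtimes\cK)|^!_{\cV}\,[2\delta].\]
Lemma \ref{lem:proper} gives $\Delta_!\e=\overline\Delta_*\cK$, so base change gives $\Poinc_?(W)[2\delta]\simeq\pi_{2,*}\cF$. The unit $\e\to r^!\cK$ induces a map
\begin{equation}\label{eq:unit}
W\to r^!(\cF|_\cT).
\end{equation}

\begin{proposition}\label{prop:cis}
The restriction map $\pi_{2,*}\cF\to\pi_{2,*}(\cF|_\cT)$ is an isomorphism.
\end{proposition}

\begin{proposition}\label{prop:ula}
The map \eqref{eq:unit} exhibits $\cF|_\cT$ as $r_!W$.
\end{proposition}

\begin{proposition}\label{prop:clean}
The map $\pi_2:\cT\to\Bun_S$ is representable, separated and of finite type. The object $\pi_{2,!}r_!W$ is defined, and forgetting supports gives an isomorphism $\pi_{2,!}r_!W\to\pi_{2,*}r_!W$.
\end{proposition}

\subsubsection{Proof of Theorem \ref{thm:main}, given these propositions} The map $\eta$ is the composite
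\[
\pi_!W=\pi_{2,!}r_!W\xrightarrow{\ \sim\ }\pi_{2,*}r_!W\xrightarrow{\ \sim\ }\pi_{2,*}(\cF|_\cT)\xleftarrow{\ \sim\ }\pi_{2,*}\cF\simeq\Poinc_?(W)[2\delta].
\]
Each arrow is functorial in $W$. \qed

\section{Regluing at an auxiliary point}

\subsection{The construction}

\subsubsection{Loops} Fix $y\in X\setminus\Sigma$ and a local coordinate $\zeta$ at $y$. Trivialize $\omega^{1/2}$ near $y$ by a section whose square agrees with $d\zeta$ at $y$. We use two families of loops $\gamma_a$, each parametrized by a pointed smooth curve $(A,0)$ and regular away from a divisor $D_a$.
\begin{itemize}
\item For $\Ga$, take $A=\A^1$, $D_a=y$ and $\gamma_a=a/\zeta$.
\item For $\Gm$, take a small neighborhood $A$ of $y$ with base point $y$, and put $D_a=y+a$ and $\gamma_a=1-\zeta(a)/\zeta$.
\end{itemize}
In both cases $\gamma_0$ is the identity, and the derivative at $0$ is $\pm1/\zeta$.

\subsubsection{Frames} Let $\cY$ be a stack of bundles with extra structure. Suppose that, over an open locus, this structure has a standard form near $D_a$ with smooth automorphism group $H$. A \emph{frame} is an isomorphism with the standard form. The two main examples are the following.
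\begin{itemize}
\item On $\cM_n$, where $y\notin x$ and $\kappa$ is nondegenerate at $y$, a frame is a trivialization of $F$ in which $\kappa=v$. Here $H=N$.
\item On $\Bunc$, where $\varphi$ lies in $\Vin^\circ$ along $D_a$, a frame is a lift to $\VBun$ together with trivializations of $F_1$ and $F_2$ in which $\varphi=s(\tau)$. Here $H$ is the stabilizer of $s(\tau)$. By (V1) it is smooth over $\Tp$, and frames exist smooth-locally.
\end{itemize}

\subsubsection{}\label{sss:reglue} Let $u$ be a homomorphism from $\Ga$ or $\Gm$ to $H$. Let $\cH$ classify a point $a\in A$, a point of $\cY$, and a frame along $mD_a$, where $m$ is large. There are two maps
\[h,h':\cH\to\cY.\]
The first forgets $a$ and the frame. The second extends the frame to the formal neighborhood of $D_a$ and reglues by $u(\gamma_a)$. The result does not depend on the extension, because conjugation by $u(\gamma_a)$ carries a deep enough congruence subgroup into regular loops.

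The map $h$ is smooth. If frames are taken on the whole formal neighborhood, regluing becomes an automorphism of the space of frames. Hence $h'$ is formally smooth, and so smooth. The two maps agree at $a=0$.

Let $F$ be one of the bundles classified by $\cY$, and let $\xi\in\mathfrak g_{F,y}$ be the corresponding component of the derivative of $u$. Varying $a$ to first order at $0$ deforms $F$ by the class of $\pm\xi/\zeta$ in $H^1(X,\Lie\,\cG_F)$. Regluings at distinct points can be performed simultaneously.

\subsection{Equivariance}

\subsubsection{} The Whittaker condition has the following consequence. If we reglue $\cM_n$ by $\prod_\beta u_\beta(a_\beta/\zeta)$, with $\beta$ ranging over the positive roots, then
\begin{equation}\label{eq:whit}
h'^{\,!}W\simeq h^!W\otimes\AS\Bigl(\sum_i a_{\alpha_i}\Bigr).
\end{equation}
The two twistings are identified here by the canonical trivialization of the relative determinant of a unipotent loop.

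\begin{lemma}\label{lem:K}
Reglue $\Bunc$ by one of the subgroups \eqref{eq:subgroups}, shrinking $A$ if necessary in the case of $\Gm$. Then the base changes of $r$ along $h$ and $h'$ are identified, compatibly with the twistings. In particular $h'^{\,!}\cK\simeq h^!\cK$, compatibly with the unit $\e\to r^!\cK$.
\end{lemma}

\subsubsection{Proof} To lift a point of $\Bunc$ along $r$ is to choose a lift to $\VBun$ for which $\tau=1$ and $\varphi$ extends over $\Sigma$ as an isomorphism of $\cG$-bundles. Regluing changes neither $\tau$ nor the data near $\Sigma$. So the two base changes are the same stack $\cH^\circ\to\cH$.

It remains to treat the twisting. The lines attached to points of $\Sigma$ are unchanged. Let $\cL$ be one of the determinant lines, and put $\cL_{12}=\cL(F_2)\otimes\cL(F_1)^{-1}$. The ratio of $h'^*\cL_{12}$ and $h^*\cL_{12}$ is the ratio of the relative determinants of the two components of $u(\gamma_a)$. It is therefore pulled back from a line bundle $\mathcal D$ on $A\times\Tp$, canonically trivial at $a=0$. After shrinking $A$ in the case of $\Gm$, we may trivialize $\mathcal D$.

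Over $\cH^\circ$ we have two lifts to $\VBun$, which differ by some $t\in T$. The isomorphism $F_1\simeq F_2$ is given in the frames by $t^{-1}$. The resulting trivialization of $\mathcal D$ over $\cH^\circ$ comes from conjugating the loop by $t^{-1}$, so it is given by a unit on $A\times T$. Such a unit is the product of a unit on $A$ and a character of $T$. The character is trivial, as we see by setting $a=0$. So this trivialization extends from $\cH^\circ$ to $\cH$. \qed

\section{Reduction to the transverse locus}

\subsection{Proof of Proposition \ref{prop:cis}}

\subsubsection{} We must show that the $!$-restriction of $\cF$ to $\cV\setminus\cT$ has zero direct image under $\pi_2$. By \S\ref{sss:standard} we may replace $\cM_n$ by $\cM_n^{\le d}$, which is preserved by regluing. We may also work over a quasi-compact open of $\Bun_S$.

\subsubsection{First reduction} We may replace $\Bunc$ by its $T$-torsor $\VBun$. Indeed, vanishing upstairs implies that the direct image to $\mathbf BT\times\Bun_S$ is zero.

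\subsubsection{Second reduction} Stratify by the parabolic $P$ attached to $\tau$, and then by the $N\times G$-orbit in which $\varphi$ lies generically. By (V2) and the Bruhat decomposition, these orbits have representatives $s(\tau)\dot w$. Here $w$ is of minimal length in its coset modulo the Weyl group of $M$, acting on the left. The transverse locus corresponds to $w=1$. So it suffices to treat one reduced stratum with $w\ne1$.

\subsubsection{Third reduction} This stratum is covered by finitely many open loci, indexed by points $y$. The locus for $y$ is where $y\notin x$, the section $\kappa$ is nondegenerate at $y$, and $\varphi(y)$ lies in the generic orbit. By Mayer--Vietoris it suffices to treat a nonempty intersection $\cY$ of such loci. Fix one of the points $y$ involved, and write $\cF_\cY$ for the $!$-restriction of $\cF$.

\subsubsection{A symmetry} On $\cY$ we use frames at $y$ in which $\kappa=v$ and $\varphi=s(\tau)\dot w$. Their group $H$ is the stabilizer of $s(\tau)\dot w$ in $N\times G$. By (V2) it is an extension of $N\cap w^{-1}P^-w$ by $U$, so it is smooth, connected and unipotent. Let $h_0:\cY^{\mathrm{fr}}\to\cY$ be the space of frames along $my$. It is a torsor under a connected unipotent group.

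Choose $i$ such that $w\alpha_i=-\beta$ is negative. Minimality of $w$ implies that $\beta$ is not a root of $M$, so $\tau^\beta=0$. By \eqref{eq:subgroups}, the subgroup $c\mapsto(u_{\alpha_i}(c),1)$ lies in $H$. Regluing by it gives a smooth map
\[h':\A^1\times\cY^{\mathrm{fr}}\to\cY\]
which does not change $F_2$ and equals $h_0$ at $a=0$.

On $\cM_n$ this is a regluing as in \eqref{eq:whit}. On $\Bunc$, after translating the frame of $F_1$ by $\dot w$, it is a regluing as in Lemma \ref{lem:K}. Therefore
\[h'^*\cF_\cY\simeq\AS\boxtimes h_0^*\cF_\cY.\]
The identification of twistings used here is the tautological one coming from $F_2$. Indeed, the two agree at $a=0$, and a unit on $\A^1\times\cY^{\mathrm{fr}}$ is constant along $\A^1$ because $\cY^{\mathrm{fr}}$ is reduced.

\subsubsection{End of the proof} Pull back along $h'$ and then restrict to $a=0$. This gives maps
\[\pi_{2,*}\cF_\cY\to\pi_{2,*}h'^*\cF_\cY\to\pi_{2,*}h_0^*\cF_\cY.\]
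The composite is an isomorphism, since the fibers of $h_0$ are affine spaces. The middle term vanishes, since $\Gamma(\A^1,\AS)=0$. \qed

\subsection{Proof of Proposition \ref{prop:ula}}

\subsubsection{} Call a map $\mathcal A\to f^!\mathcal B$ \emph{universal} if it exhibits $\mathcal B$ as $f_!\mathcal A$. This property is local in the smooth topology on the target of $f$. It is unaffected by tensoring with a rank one local system on that target. By the K\"unneth formula, the map
\begin{equation}\label{eq:product}
W\boxtimes\e\to(\id\times r)^!(W\boxtimes\cK)
\end{equation}
on $\cM_n\times\Bun$ is universal. This holds even if $W$ is a non-holonomic D-module, because D-modules on a product form the tensor product category.

Up to shift, \eqref{eq:unit} is the $!$-pullback of \eqref{eq:product} along $\cT\to\cM_n\times\Bunc$. That map is not smooth. We will deform it to a smooth one near each $k$-point $z=(F_1,\kappa,F_2,\varphi)$ of $\cT$.

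\subsubsection{Step one} Since $z$ is transverse, at all but finitely many points $y$ there are frames in which both $\kappa=v$ and $\varphi=s(\tau)$. In such a frame, $\mathfrak g_{F_1,y}=\mathfrak n\oplus\mathfrak b^-$ is spanned by vectors $\xi$ of two kinds. The first kind are the positive root vectors, which come from regluings of $\cM_n$. The second kind come from regluings of $\Bunc$ by the subgroups \eqref{eq:subgroups}.

The classes $\xi/\zeta$ span $H^1(X,\Lie\,\cG_{F_1})$, even after we discard finitely many more points $y$. Indeed, by Serre duality, a functional killing them is a section of $(\Lie\,\cG_{F_1})^\vee\otimes\omega$ with infinitely many zeros. We can therefore choose a basis of $H^1(X,\Lie\,\cG_{F_1})$ consisting of such classes at pairwise distinct points.

\subsubsection{Step two} Let $\cH_1$ be the simultaneous regluing of $\cM_n$ at the chosen points of the first kind. Let $\cH_2$ be the simultaneous regluing of $\Bunc$ at those of the second kind. Form
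\[\cH=\cH_1\times_{\Bun}\cH_2\]
using the \emph{reglued} bundle $F_1$ on both sides. The point $z$ and the chosen frames give a base point of $\cH$, with all parameters equal to $0$. We have two maps
\[\cV\xleftarrow{\ h'\ }\cH\xrightarrow{\ h\ }\cM_n\times\Bunc.\]

The map $h'$ is smooth, being a base change of $h'_1\times h'_2$. It sends the base point to $z$.

We claim that $h$ is smooth at the base point. The stack $\cH_1\times\cH_2$ is smooth over $\cM_n\times\Bunc$, and $\cH$ is obtained from it by pulling back the diagonal of the smooth stack $\Bun$. By the Jacobian criterion, it suffices that the difference of the two differentials map the relative tangent space onto $H^1(X,\Lie\,\cG_{F_1})$. By \S\ref{sss:reglue}, the parameter directions map to our basis, up to signs. This proves the claim.

\subsubsection{Step three} Equation \eqref{eq:whit} and Lemma \ref{lem:K} identify the $!$-pullback of \eqref{eq:unit} along $h'$ with the $!$-pullback of \eqref{eq:product} along $h$, up to a shift and a rank one local system on $\cH$. The latter pullback is universal near the base point, since $h$ is smooth there. So \eqref{eq:unit} is universal near $z$. \qed

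\section{Integration over the transverse locus}

In this section we prove Proposition \ref{prop:clean}.

\subsection{A proper map}

\subsubsection{} Let $(F_1,\kappa,F_2,\varphi)$ be a point of $\cT$, lifted to $\VBun$. By (V3), $\varphi\kappa$ is a section of the $\overline{G/N}$-bundle attached to $F_2$. It is generically nondegenerate by transversality. Its poles have order at most $n$, because $\varphi$ maps $\cR_{F_1}$ to $\cR_{F_2}$. So the formula
\[q(F_1,\kappa,F_2,\varphi)=\bigl((F_2,\varphi\kappa),\ \tau(\varphi)\bigr)\]
defines a factorization of $\pi_2$:
\begin{equation}\label{eq:factor}
\cT\xrightarrow{\ q\ }(\cM_n\times\Tp)/T\xrightarrow{\ \mathbf p\ }\cM_n/T\xrightarrow{\ \bar\pi\ }\Bun_S.
\end{equation}
The map $\mathbf p$ is a vector bundle, and $\bar\pi$ is proper by Lemma \ref{lem:proper}.

\begin{lemma}\label{lem:q}
The map $q$ is representable and proper.
\end{lemma}

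\subsubsection{Proof} We work before dividing by $T$. Fix a point $(F_2,\kappa_2,\tau)$ of the target. Lemma \ref{lem:torsor} has the following consequence.
\begin{itemize}
\item[($*$)] Over an open part of the curve that avoids $x$ and on which $\kappa_2$ is nondegenerate, there is a triple $(F_1,\kappa,\varphi)$ over $(F_2,\kappa_2,\tau)$ with $\kappa$ nondegenerate and $\varphi$ in $\Vin^{\circ\circ}$ everywhere. It is unique up to unique isomorphism.
\end{itemize}
In particular, an automorphism of a point in a fiber of $q$ is generically trivial, hence trivial. So $q$ is representable.

Every zero of $\kappa_\lambda$ is a zero of $\varphi\kappa_\lambda$. Thus $(F_2,\varphi\kappa)\in\cM_n^{\le d}$ implies $(F_1,\kappa)\in\cM_n^{\le d}$. Together with Lemma \ref{lem:proper}, this shows that $q$ is of finite type.

We check the valuative criterion. Let $\Lambda$ be a discrete valuation ring with fraction field $K$. Suppose given a $\Lambda$-point of the target and a lift over $K$. Choose a relative effective divisor $Z\subset X_\Lambda$, containing $x$, such that:
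\begin{itemize}
\item $\kappa_2$ is nondegenerate away from $Z$;
\item the given lift is nondegenerate and transverse away from $Z_K$;
\item $X_\Lambda\setminus Z$ is affine, and $\omega^{1/2}$ is trivial on it.
\end{itemize}
By ($*$), the lift extends uniquely over $X_\Lambda\setminus Z$. There $F_1$ is induced from an $N$-bundle, and so it is trivial.

After choosing a trivialization, the given bundle $F_1$ on $X_K$ becomes a $K$-point of the Beilinson--Drinfeld Grassmannian of $\cG$ along $Z$. This Grassmannian is ind-proper because $\cG$ is parahoric \cite{H,R}. So $F_1$ extends uniquely to $X_\Lambda$.

Now $\kappa$ and $\varphi$ are sections of vector bundles defined away from finitely many closed points of $X_\Lambda$, so they extend uniquely. The closed conditions on them hold by density. The generic conditions hold on the special fiber by construction. \qed

\subsection{A Fourier transform}

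\subsubsection{}\label{sss:fourier} We use the following fact. Let $\cE$ be a sheaf on $Y\times\A^I$, and write $\tau$ for the coordinate on $\A^I$. Introduce dual coordinates $a\in\A^I$. Then the $!$-direct image of $\cE\otimes\AS(\langle\tau,a\rangle)$ along the variables $\tau$ is defined, and it maps isomorphically to the $*$-direct image.

In case (\'et) this is \cite[Th\'eor\`eme 2.4.1]{KL}. In case (dR) it holds for all D-modules, for the following reason. Integrating one variable at a time, we may assume $|I|=1$. Near $\tau=\infty$, the operator $\tau^{-1}\partial_a-1$ acts locally nilpotently on the $*$-extension of the integrand. It acts invertibly on every module supported at $\tau=\infty$. Its powers form an Ore set, so there are no derived homomorphisms from the first module to the second. Hence the extension to $\mathbf P^1$ is clean.

\subsubsection{} By Proposition \ref{prop:ula} and Lemma \ref{lem:q}, the object $(q\circ r)_!W=q_*r_!W$ is defined. In view of \eqref{eq:factor}, it remains to show that $\mathbf p_!\to\mathbf p_*$ is defined and invertible on this object. We may check this after pulling back to $\cM_n$.

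The map $q\circ r$ sends $z$ to $(z,1)$. So the pullback of $(q\circ r)_!W$ to $\cM_n\times\Tp$ is
\[\cE=\rho_!(W\boxtimes\e),\qquad\rho:\cM_n\times T\to\cM_n\times\Tp,\qquad\rho(z,t)=(t\cdot z,\bar t).\]

\subsubsection{} Fix $y$, and let $\cM^{\mathrm{fr}}$ be the space of points of $\cM_n$ with a frame along $my$. Regluing by $\prod_iu_{\alpha_i}(a_i/\zeta)$ gives smooth maps
\[h,h':\A^I\times\cM^{\mathrm{fr}}\to\cM_n.\]
As $y$ varies, the images of the maps $h'$ cover $\cM_n$.

A frame for $t\cdot z$ is the right translate by $t$ of a frame for $z$. So regluing $t\cdot z$ by $u_{\alpha_i}(a_i/\zeta)$ is the same as regluing $z$ by $u_{\alpha_i}(\alpha_i(t)a_i/\zeta)$. It follows that the base changes of $\rho$ along $h$ and $h'$ are identified. By \eqref{eq:whit}, the two pullbacks of $W$ to this common base change differ by $\AS(\langle\bar t,a\rangle)$. This local system comes from $\Tp\times\A^I$. Smooth base change and the projection formula give
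\[h'^*\cE\simeq h^*\cE\otimes\AS(\langle\tau,a\rangle).\]

\subsubsection{End of the proof} The sheaf $h^*\cE$ is pulled back from $\cM^{\mathrm{fr}}\times\Tp$. Therefore the pullback along $h'$ of $\mathbf p_!\cE\to\mathbf p_*\cE$ is the map of \S\ref{sss:fourier}, with $Y=\cM^{\mathrm{fr}}$. So it is defined and invertible. This proves Proposition \ref{prop:clean} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of the converse}

We now work under the hypotheses of Theorem \ref{thm:converse}. The stacks $\Bun$ and $\cM$ carry a $J$-structure at $x_0$, and $x=x_0$. All stalks are $*$-stalks. We first find a function on a space of level structures, and then use it to make a family of Whittaker sheaves escape to infinity.

\subsection{A function on level structures}

\begin{lemma}\label{lem:function}
After conjugating $J$ by an element of $G$, there are a smooth locally closed subvariety $Y\subset G(O)/J$, stable under $N(O)$ and $T$, and an $N(O)$-invariant unit $f$ on $Y$, such that
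\[f(ty)=\lambda(t)^{-1}f(y)\]
for a weight $\lambda$ with $\langle\lambda,\rv\rangle>0$.
\end{lemma}

\subsubsection{Proof} Let $P$ be minimal among the parabolics containing the image of $J$ in $G$. After conjugation we may assume that $P$ contains $T$. Let $\bP\subset G(O)$ be its preimage. Since $J$ is not parahoric, $J\neq\bP$.

The image $\bar J$ of $J$ in the Levi quotient $M$ lies in no proper parabolic. It is therefore reductive by the Borel--Tits theorem, and so $M/\bar J$ is affine. The map $\bP/J\to M/\bar J$ is a homogeneous fibration whose fibers are orbits of a unipotent group. Hence $\bP/J$ is affine.

The torus $T$ acts nontrivially on $\bP/J$. Otherwise its normal closure in $\bP$ would act trivially. That normal closure contains all the root subgroups of $\bP$. By a computation in $\mathrm{SL}_2$, it then contains each $\check\alpha_i(1+\mathfrak m)$. Since $G$ is simply connected, it would be all of $\bP$, contradicting $J\ne\bP$.

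So some finite-dimensional $\bP$-submodule of $k[\bP/J]$ has a nonzero weight. Conjugating by the normalizer of $T$, we may make this weight dominant. In this submodule, choose a weight vector $f$ whose weight $\lambda$ maximizes $\langle\lambda,\rv\rangle$. Then $\langle\lambda,\rv\rangle>0$, and $f$ is invariant under $N(O)\cap\bP$.

The function $f$ therefore extends to an $N(O)$-invariant function on
\[N(O)\bP/J=N(O)\times^{N(O)\cap\bP}\bP/J.\]
This variety is the preimage of a Schubert cell in $G/P$. Take $Y$ to be the locus in it where $f\ne0$. \qed

\subsection{Proof of Theorem \ref{thm:converse}}

\subsubsection{The sheaf} For this subsection let $\cM_0$ be the version of $\cM$ with $S$ a point and no poles. Over the open locus $\Bun_N$ of nondegenerate reductions, it is a bundle with fiber $G(O)/J$. Let $\cZ$ be the sub-bundle with fiber $Y$. It is $T$-stable, and it is closed in a $T$-stable open substack $\cU\subset\cM_0$.

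The function $f$ descends to $\cZ$. We also have the usual smooth surjection
\[\ev:\cZ\to\Bun_N\to H^1(X,\omega)^I=\A^I.\]
We let $T$ act by the inverse of the rescaling action. It then conjugates the $N$-bundle and translates the level structure on the left. Thus
\[\ev(tz)=\bar t\cdot\ev(z),\qquad f(tz)=\lambda(t)^{-1}f(z).\]

Let $b$ be the coordinate on $\A^1$. Let $W$ be the extension by zero to $\cM_0\times\Gm$ of the sheaf $\AS(\sum_i\ev_i)$ on the locus
\[\{(z,b)\in\cZ\times\Gm:\ bf(z)=1\}.\]
It is a Whittaker sheaf, because modifications away from $x_0$ preserve $\cZ$ and $f$. The displayed locus is closed in $\cU\times\A^1$. Hence $j_*W$ has zero stalks along $\cU\times\{0\}$.

\subsubsection{First reduction} Factor $\pi=\bar\pi\circ\varrho$, where $\varrho:\cM_0\to\cM_0/T$. The map $\bar\pi$ is proper, being a base change of its unramified version.

We claim that the fiber of $\bar\pi$ through a point of $\cZ/T$ is a single point. Let $F$ be the underlying bundle, and let $V$ be a Weyl module of highest weight $\mu$. The $N$-structure filters $V_F$ by line bundles $\omega^{\langle\mu',\rv\rangle}$, where $\mu'$ runs over the weights of $V$. Since $g\ge2$, those with $\mu'\neq\mu$ have smaller degree than $\omega^{\langle\mu,\rv\rangle}$. So every map $\omega^{\langle\mu,\rv\rangle}\to V_F$ is a scalar multiple of the given one. This proves the claim.

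Now let $z\in\cZ$. By proper base change, the stalks of $\Poinc_!(j_*W)$ and $j_*\Poinc_!(W)$ at $(\pi(z),0)$ are the stalks of $\varrho_!j_*W$ and $j_*\varrho_!W$ at $(\varrho(z),0)$. The first of these vanishes. It remains to show that the second is nonzero for some $z$.

\subsubsection{Second reduction} Consider the map
\[\phi:T\to\Tp\times\Gm,\qquad t\mapsto(\bar t,\lambda(t)).\]
Let $\cE$ be the Fourier transform of $\phi_!\e$ along $\Tp$, viewed on $\A^I\times\Gm$. The stalk of $W$ at $(tz,b)$ is nonzero exactly when $\lambda(t)=bf(z)$, and there $W$ is given by $\AS(\langle\bar t,\ev(z)\rangle)$. So base change identifies $\varrho^*\varrho_!W$ on $\cZ\times\Gm$, up to shift, with the pullback of $\cE$ along
\[\cZ\times\A^1\to\A^I\times\A^1,\qquad(z,b)\mapsto(\ev(z),\,bf(z)).\]
This map is smooth and surjective. It therefore suffices to show that $j_*\cE$ has a nonzero stalk over $0\in\A^1$.

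By \S\ref{sss:fourier}, the Fourier transform commutes with $j_*$ and with restriction to $0$. It is also conservative. So it suffices to show that $j_*\phi_!\e$ has a nonzero stalk over $0$.

\subsubsection{End of the proof} Let $\overline T$ be the normalization in $T$ of the closure of $\phi(T)$ in $\Tp\times\A^1$. It is a normal affine toric variety, finite over $\Tp\times\A^1$.

Since $\langle\lambda,\rv\rangle>0$, the point $\phi(2\rv(c))$ tends to $(0,0)$ as $c\to0$. So the regular function $\lambda$ has a zero on $\overline T$, and it vanishes along some toric divisor. Near a general point of that divisor, the pair $(\overline T,T)$ is the product of $(\A^1,\Gm)$ with a torus, and $T$ is the locus $\lambda\neq0$. There the sheaf whose finite direct image is $j_*\phi_!\e$ is the $*$-extension of $\e$ from $T$. Its stalk is $H^*(\Gm,\e)\ne0$. The stalks of a finite direct image are the sums of the stalks in the fibers, so the theorem follows. \qed

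\end{document}
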